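# Adiabatic Evolution of Soliton Gases under Weak Damping and Gain: An Exact Law for the Density of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the density of states of a dense soliton gas evolves under the focusing nonlinear Schrödinger equation with weak linear damping or gain. Each soliton carries two quantities, its amplitude and a counting function, that vary in proportion to the mean power. Their joint distribution determines the density of states. We prove this law from the non-integrable wave equation for uncondensed gases on a ring, when the perturbation tends to zero and then the ring length tends to infinity. No assumption on the phases is needed. For the Weyl condensate, reached as a limit of such gases, we solve the law in closed form. Damping bends the spectrum into a half-ellipse, which is a semicircle exactly at half power. Gain dilates it along the imaginary axis.

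---

Random waves governed by an integrable equation keep a memory of their initial state, which is stored in the spectrum of a Lax operator. This property distinguishes integrable turbulence from other kinds of turbulence [1]. When the field is a soliton gas (SG), the memory takes the form of a density of states (DOS), whose transport is described by a kinetic equation [2,3].

For the focusing nonlinear Schrödinger equation (NLSE), the DOS is a measure on the upper complex half-plane. It cannot be arbitrarily large, and the densest gases are called condensates [3]. A basic example is the Weyl distribution $f_W(\eta)=\eta/(\pi\sqrt{1-\eta^2})$ on the imaginary axis, which describes the late stage of modulation instability [4].

Fache, Copie, Suret and Randoux measured how this condensate responds to weak dissipation in a fiber loop [5]. Damping produced a semicircular spectrum and gain produced a cluster of solitons of similar amplitudes. They left the explanation open. Analytical treatments of weak damping exist for periodic wave trains [6] and for the recurrences of modulation instability [7], and adiabatic amplification of random waves has been studied numerically [8].

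The closest theory is generalized hydrodynamics (GHD) with a slowly varying coupling [9], since linear loss is equivalent to a change of the nonlinear coefficient. Koch, Caux and Bastianello obtained it for the focusing NLSE as a semiclassical limit of the Bose gas, assuming local equilibrium, and tested it numerically [10]. Rigorous results on GHD include existence and uniqueness theorems [11] and the hydrodynamic limit of the Toda lattice [12], both for integrable dynamics.

In this Letter, we prove an evolution law for the DOS directly from the damped or amplified NLSE. The law is the one that the physical picture of GHD suggests. To our knowledge, its derivation from the wave equation, its extension to condensates and its solution for the Weyl distribution are new. This solution gives a parameter-free description of the adiabatic limit of both experiments in Ref. [5].

We consider smooth solutions of

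$$i\psi_t+\psi_{xx}+2|\psi|^2\psi+i\epsilon\psi=0 \tag{1}$$

on a ring of length $L$, and write $\langle\cdot\rangle$ for the spatial average. The mean power $M=\langle|\psi|^2\rangle$ satisfies

$$M(t)=b\,M(0),\qquad b=e^{-2\epsilon t}.$$

Thus $b<1$ describes damping and $b>1$ describes gain. The Zakharov–Shabat problem is

$$\Phi_x=U\Phi,\qquad U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}, \tag{2}$$

with $\lambda=\xi+i\eta$ in the upper half-plane $\mathbb H$.

The Lyapunov exponent $\gamma(\lambda)$ is $L^{-1}$ times the logarithm of the spectral radius of the monodromy matrix of Eq. (2). The DOS is the measure $f[\psi]=\nabla^2\gamma/2\pi$ on $\mathbb H$. It is carried by the Floquet spectrum and gives weight $1/L$ to each full band, that is, to each soliton. With $\mu=\xi'+i\eta'$, define

$$Gf(\lambda)=\int g(\lambda,\mu)\,f(d\mu),\qquad g=\ln\left|\frac{\lambda-\bar\mu}{\lambda-\mu}\right|.$$

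Then

$$\gamma=\eta-Gf\ge0,\qquad M=4\int\eta f. \tag{3}$$

We call a finite positive measure $f$, carried by a bounded subset of $\mathbb H$, *admissible* if $\gamma_f=\eta-Gf\ge0$. The nonlinear dispersion relation of Ref. [3] reads $\gamma_f=\sigma f$, and condensates have $\sigma=0$. We call an admissible $f$ *uncondensed* if it has a density with $f\le C\gamma_f$ for some constant $C$. Such a gas may be arbitrarily close to a condensate.

The central object is the counting function

$$Z_f(\lambda)=\xi\eta-\frac12\int\operatorname{sgn}(\xi-s)\,Gf(s+i\eta)\,ds, \tag{4}$$

which satisfies $\partial_\xi Z_f=\gamma_f$. It is a classical analogue of the Bethe counting function. Let $\nu[f]$ be the image of $f$ under $\lambda\mapsto(Z_f(\lambda),\eta)$.

**Theorem 1.** *The map $f\mapsto\nu[f]$ is a bijection from admissible measures onto the finite positive measures carried by some triangle $\{|Z|\le C\eta,\ 0<\eta\le C\}$. The map and its inverse preserve weak convergence of sequences carried by a fixed bounded set and a fixed triangle, respectively. The gas is uncondensed if and only if $\nu[f]$ has a bounded density.*

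The constraint $\gamma_f\ge0$ disappears in the variables $(Z,\eta)$. For every admissible $f_0$ and every $b>0$, there is therefore exactly one admissible $f_b$ such that

$$\boxed{\ \nu[f_b]\text{ is the image of }\nu[f_0]\text{ under }(Z,\eta)\mapsto(bZ,b\eta).\ } \tag{5}$$

Our main result is that solutions of Eq. (1) obey this law. We say that $f_k\to f$ *in mass* if $\int\varphi\,\eta f_k\to\int\varphi\,\eta f$ for all bounded continuous $\varphi$.

**Theorem 2.** *Let $f_0$ be uncondensed, and let $\psi_0^L$ be any smooth $L$-periodic data with $f[\psi_0^L]\to f_0$ in mass as $L\to\infty$. Let $B\subset(0,\infty)$ be a compact interval with endpoint $1$, and give $\epsilon$ the sign for which $b$ runs through $B$. Let $f_b^{L,\epsilon}$ be the DOS of the solution of Eq. (1) when the power ratio is $b$. Then, for every bounded continuous $\varphi$,*

$$\lim_{L\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{b\in B}\left|\int\varphi\,\eta\,\big(f_b^{L,\epsilon}-f_b\big)\right|=0. \tag{6}$$

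The proofs are given in the Supplemental Material. They use no random phases, nonresonance condition or local equilibrium. An identity of the Lax pair turns the effect of damping into a current along $\xi$, which transports the DOS wherever $\gamma>0$. The main work is to show that the set where $\gamma$ is small contributes nothing as $L\to\infty$.

Some hypothesis on $f_0$ is necessary. The exact plane wave has the Weyl DOS but remains a plane wave, so its spectrum ends at $i\sqrt b$ rather than $ib$. We therefore perturb it. We divide the ring into many long cells and set $\psi_0=A_je^{-2ik_jx}$ in cell $j$, with the pairs $(k_j,A_j)$ evenly distributed in $[-\delta,\delta]\times[1-\delta,1+\delta]$. After smoothing, these weakly modulated plane waves satisfy the hypotheses of Theorem 2 (Supplemental Material, Sec. V).

**Theorem 3.** *If $f_0$ is the Weyl distribution, then $f_b$ is the image of the measure $dp/2\pi$ on $-1<p<1$ under*

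$$\lambda=\max(1-b,0)\,p+i\,b\sqrt{1-p^2}. \tag{7}$$

*For each $b>0$, this is the limit in mass of the DOS of the solutions with weakly modulated plane-wave data, as $\epsilon\to0$, $L\to\infty$ and $\delta\to0$, in that order.*

*Proof.* We first take damping, $b<1$. The map $\lambda=(1-b)p+b\sqrt{p^2-1}$ sends the upper half $p$-plane conformally onto the part of $\mathbb H$ outside the half-ellipse (7). Indeed, with $p=(\zeta+\zeta^{-1})/2$ and $|\zeta|>1$, it is the Joukowski map $\lambda=[\zeta+(1-2b)\zeta^{-1}]/2$.

Set $\gamma=\operatorname{Im}p(\lambda)$ outside the half-ellipse and $\gamma=0$ inside. By the Cauchy–Riemann equations, $f=\nabla^2\gamma/2\pi$ is the measure $dp/2\pi$ on the arc. The function $\eta-\gamma$ vanishes on the real axis and at infinity, so it equals $Gf$. Hence $f$ is admissible.

By symmetry, $Z_f=0$ on the imaginary axis. Since $\partial_\xi Z_f=\gamma=0$ inside, $Z_f=0$ on the whole arc. Thus $\nu[f]$ is the image of $dp/2\pi$ under $p\mapsto(0,b\sqrt{1-p^2})$.

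We next take $b\ge1$. The measure (7) is then the Weyl distribution dilated by $b$. It is admissible because $\gamma_f(b\lambda)=(b-1)\eta+\gamma_{f_W}(\lambda)\ge0$. Again $Z_f=0$ on its support, so $\nu[f]$ has the same expression.

In both cases Eq. (5) holds, and Theorem 1 gives $f=f_b$. The last assertion follows from Theorem 2, Sec. V of the Supplemental Material and the continuity in Theorem 1. ∎

Under damping, the Weyl gas stays a condensate. Its solitons acquire velocities, and its spectrum is a half-ellipse of half-width $1-b$ and height $b$. At $b=1/2$ it is exactly the circular condensate of Ref. [3], with radius $1/2$. The semicircle is thus an intermediate stage. As $b\to0$, the spectrum flattens onto $[-1,1]$, which corresponds to the initial band of modulation instability. Under gain, the gas leaves the condensate state and every soliton stays at rest.

For any initial gas, Eq. (5) fixes the DOS integrated over $\xi$, denoted $\tilde f$, and the spectral density of mass $\rho=4\eta\tilde f$:

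$$\tilde f_b(\eta)=b^{-1}\tilde f_0(\eta/b),\qquad \rho_b(\eta)=\rho_0(\eta/b). \tag{8}$$

The number of solitons is conserved, and the whole change of power comes from their amplitudes. For the Weyl gas, $\rho_b$ peaks at $\eta=b$, and its standard deviation is always about $0.20$ times its mean. In this limit, the clustering under gain is inherited from the edge singularity of $f_W$. Adiabatic gain neither narrows nor splits the distribution, so it does not produce the bichromatic gas reported in the published version of Ref. [5].

The experiments of Ref. [5] have $b\simeq0.33$ and $b\simeq2.0$, and the preprint reports peaks of $\rho$ at $\eta\simeq0.4$ and $1.8$. Equation (7) gives $0.33$ and $2.0$, and a damped spectrum flatter than the observed one.

A heuristic correction, which is not part of the theorems, accounts for these differences. At finite $\epsilon$, the pulse remains a plane wave until the instability develops. If its amplitude is then $A$, its soliton number has changed by the factor $A$. Applying Eq. (7) from that moment gives height $b/A$ and, for damping, half-width $A-b/A$. Attributing the reported 20% and 10% changes of soliton number to this stage gives $A=0.8$ and $A=1.1$. The damped spectrum then has semi-axes $0.39$ and $0.41$, and the amplified one peaks at $1.82$.

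In conclusion, weak linear damping or gain acts on a SG as a dilation of the variables $(Z,\eta)$. We have proved this from the wave equation for uncondensed gases and have obtained the semicircular spectrum as one member of an explicit family. The theorems give no convergence rate. They do not cover $\epsilon L\gg1$, which is the regime of the experiment, and we have not proved the law for a plane wave perturbed only by Gaussian noise. Experiments with smaller $\epsilon$ could test the prediction that the two semi-axes of the damped spectrum have a constant sum.

---

# Supplemental Material

This supplement proves Theorems 1 and 2 and constructs the initial data of Theorem 3. Green potentials were applied to SGs in Ref. [13], and the use of subharmonicity for Lyapunov exponents follows Ref. [14]. The symbol $*$ between functions denotes convolution in $\xi$. Constants $C$ may change from line to line.

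## I. Lyapunov exponents and Green potentials

The kernel $g$ satisfies

$$-\nabla^2Gf=2\pi f,\qquad \int g(\lambda,\mu)\,d\xi=2\pi\min(\eta,\eta'). \tag{S1}$$

Let $\mathcal C(b,m)$ be the set of subharmonic functions on $\mathbb H$ with $0\le\gamma\le b\eta$ and $\int(b\eta-\gamma)\,d\xi\le2\pi m$ for almost every $\eta$.

By the Riesz decomposition, $b\eta-\gamma$ is a Green potential $Gf$ plus a harmonic function between $0$ and $b\eta$. The latter is a multiple of $\eta$, and it vanishes by integrability in $\xi$. Hence $\mathcal C(b,m)$ consists of the functions $b\eta-Gf\ge0$ with $\int\eta f\le m$. They satisfy

$$\int|\nabla Gf|^2=2\pi\int(Gf)\,f\le2\pi bm. \tag{S2}$$

A locally bounded sequence of subharmonic functions has a subsequence that converges in $L^1_{\rm loc}$, together with its gradients, to a subharmonic function [15]. With Fatou's lemma, this shows that $\mathcal C(b,m)$ is compact in $L^1_{\rm loc}$. The corresponding measures converge vaguely, that is, against compactly supported continuous functions.

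For smooth periodic $\psi$, write the trace of the monodromy matrix as $\Delta=2\cosh(Lw)$. Then $\gamma=|\operatorname{Re}w|$ is continuous and subharmonic. Also $\gamma\le\eta$, because the Hermitian part of $U$ is $\eta\sigma_3$.

The standard expansion of $w$ [16] gives $\eta-\gamma(i\eta)\sim M/(2\eta)$ as $\eta\to\infty$, so the Riesz decomposition gives $\eta-\gamma=Gf$. The spectrum has bounded imaginary part, and $\eta\,g(i\eta,\mu)\to2\eta'$. Fatou's lemma and dominated convergence then give $M=4\int\eta f$. This proves Eq. (3).

## II. Reconstruction of the DOS from its invariants

We prove Theorem 1. Equation (4) can be written

$$Z_f=\xi\eta-\int K(\lambda,\mu)f(d\mu),\qquad K(\lambda,\mu)=\int_{\xi'}^{\xi}g(s+i\eta,\mu)\,ds.$$

The kernel $K$ is continuous up to the real axis, and $|K|\le\pi\min(\eta,\eta')$. Writing $|f|$ for the total measure, we have

$$|Z_f-\xi\eta|\le\pi|f|\,\eta,\qquad \nabla^2Z_f=\pi\operatorname{sgn}*f. \tag{S3}$$

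In particular, $f$ is carried by a bounded set exactly when $\nu[f]$ is carried by a triangle.

**Uniqueness**

Let $f_1,f_2$ be admissible with the same $\nu$. They have the same marginal $\tilde f$. Let $F_j(\xi,\eta)$ be the conditional distribution function of $\xi$ under $f_j$ at given $\eta$. Let $\nu_\eta$ be the conditional distribution of $Z$.

Each $Z_j$ is nondecreasing in $\xi$. For $\tilde f$-almost every $\eta$, at any point where $Z_1>Z_2$, we therefore have

$$F_1\ge\nu_\eta\big((-\infty,Z_1)\big)\ge\nu_\eta\big((-\infty,Z_2]\big)\ge F_2.$$

By Eq. (S3), $\nabla^2(Z_1-Z_2)=2\pi(F_1-F_2)\,d\xi\,\tilde f(d\eta)$. So $Z_1-Z_2$ is subharmonic where it is positive.

This difference vanishes on the real axis. It also vanishes at infinity, because the marginals agree and $K(\lambda,\mu)-K(\lambda,i\eta')\to0$ uniformly for bounded $\mu$. The maximum principle gives $Z_1\le Z_2$. By symmetry $Z_1=Z_2$, and hence $f_1=f_2$.

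**Existence and continuity**

First let $\nu$ have a smooth density $\vartheta$ with compact support in $\eta>0$. Put

$$S(Z,\eta)=\pi\int\operatorname{sgn}(Z-Z')\,\vartheta(Z',\eta)\,dZ'.$$

We use a fixed-point equation, in the spirit of the height-field equations of Ref. [11]:

$$v=\frac1{2\pi}\,G\big[S(\xi\eta-v,\eta)\big].$$

The function $S$ is bounded and supported in a horizontal strip. The right side and its gradient are therefore bounded independently of the continuous function $v$. The right side depends continuously on $v$ under locally uniform convergence. The Schauder–Tychonoff theorem gives a solution, which is $C^1$.

Set $Z=\xi\eta-v$, $\gamma=\partial_\xi Z$ and $f=\vartheta(Z,\eta)\gamma$. Then $f$ has compact support, and differentiation gives $\gamma=\eta-Gf$. Thus $\nabla^2\gamma=2\pi\vartheta\gamma$, and $\gamma$ is superharmonic where it is negative. Its lower limits on the real axis and at infinity are nonnegative, so $\gamma\ge0$.

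Moreover $S(Z,\eta)=\pi\operatorname{sgn}*f$, so $Z=Z_f$. The change of variable $dZ=\gamma\,d\xi$ gives $\nu[f]=\nu$.

Now let $\nu[f_k]\to\nu$ weakly within a fixed triangle. By Eq. (S3), the $f_k$ are carried by a fixed bounded set. Their marginals converge, so nothing is lost to the real axis, and a subsequence converges weakly to some $f$.

Continuity of $K$ gives $Z_{f_k}\to Z_f$ locally uniformly. Hence $Z_f$ is nondecreasing in $\xi$, $f$ is admissible, and $\nu[f]=\nu$. Approximating a general $\nu$ by smooth densities proves existence. The same argument, together with uniqueness, proves continuity in both directions.

**Uncondensed gases**

If $f\le C\gamma_f$, the change of variable $dZ=\gamma_f\,d\xi$ gives $\nu[f]\le C\,dZ\,d\eta$.

Conversely, the image of a rectangle under $(Z_f,\eta)$ has area equal to the integral of $\gamma_f$ over that rectangle. So $\nu[f]\le C\,dZ\,d\eta$ implies $f\le C\gamma_f$. This completes the proof of Theorem 1. ∎

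It follows that Eq. (5) preserves the class of uncondensed gases. Every such gas satisfies

$$\tilde f(\eta)\le C\eta,\qquad \inf_{\mathbb H}\gamma_f/\eta>0. \tag{S4}$$

The first bound follows from $f\le C\gamma_f\le C\eta$. For the second, $\gamma_f$ is $C^1$ up to the real axis, $\nabla^2\gamma_f\le C\gamma_f$, and $\gamma_f/\eta\to1$ at infinity. The strong maximum principle and Hopf's lemma give the claim.

## III. The limit of weak dissipation on a fixed ring

In this section and the next we rescale the spectral plane. The symbol $\gamma(\lambda,b)$ denotes the Lyapunov exponent at the point $b\lambda$ when the power ratio is $b$, and $f=\nabla^2\gamma/2\pi$.

Since $g$ is scale invariant, $\gamma=b\eta-Gf$ belongs to $\mathcal C(b,m_L)$, where $m_L=M(0)/4$. The counting function, divided by $b$, becomes

$$Z=b\xi\eta-\tfrac12\operatorname{sgn}*Gf.$$

Equation (5) now says that the image of $f$ under $(Z,\eta)$ does not depend on $b$.

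**Lemma.** *Fix $L$. Every sequence $\epsilon\to0$ has a subsequence along which $\gamma$ converges locally uniformly on $\mathbb H\times B$. For the limit there is a real function $\chi=\xi\gamma/b+\chi_1$ such that*

$$|\chi_1|\le C\sqrt{\eta\,Gf}\le C\eta, \tag{S5}$$

$$\partial_b\gamma=\partial_\xi\chi\quad\text{where }\gamma>0, \tag{S6}$$

$$\int\chi\,\big(\gamma\nabla^2\Psi+2\nabla\gamma\cdot\nabla\Psi\big)\,d\xi\,d\eta=0. \tag{S7}$$

*Equation (S7) holds for almost every $b$ and all $\Psi\in C_c^\infty(\mathbb H)$. The constant depends only on $B$ and an upper bound for $m_L$. Where $\gamma>0$, both functions are harmonic in $\lambda$, and $\gamma$ is locally Lipschitz in $b$.*

**Identities of the Lax pair**

For the moment, $\lambda$ is the unscaled parameter. The time part of the Lax pair is $\Phi_t=V\Phi$, with

$$V=-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2).$$

Its Hermitian part is $V_h=4\xi\eta\sigma_3+2i\eta Q$, and

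$$Q=\tfrac12V_\lambda-2\lambda U_\lambda. \tag{S8}$$

This identity also underlies the known integrability of the NLSE with damping $1/(2t)$, through a variable spectral parameter (cf. Ref. [17]).

Where $\Delta^2\ne4$, let $\Phi_\pm$ be Floquet solutions with multipliers $e^{\pm Lw}$. Put $u_\pm=\Phi_\pm/|\Phi_\pm|$, and let $\Pi$ project onto $\Phi_+$ along $\Phi_-$. Define

$$\kappa_\pm=\langle u_\pm^\dagger V_hu_\pm\rangle,\qquad \Omega=\langle\operatorname{tr}\Pi V_\lambda\rangle.$$

We have $\pm\operatorname{Re}w=\eta\langle u_\pm^\dagger\sigma_3u_\pm\rangle$. Every unit vector satisfies $|u^\dagger Qu|^2\le|\psi|^2[1-(u^\dagger\sigma_3u)^2]$. The Cauchy–Schwarz inequality therefore gives

$$|\kappa_\pm\mp4\xi\operatorname{Re}w|\le2\sqrt{M\,[\eta^2-(\operatorname{Re}w)^2]}. \tag{S9}$$

Along the undamped flow, two further identities hold:

$$\kappa_++\kappa_-=\frac d{dt}\langle\ln\|\Pi\|\rangle,\qquad 2\partial_\lambda\kappa_+=\Omega+\frac d{dt}\langle u_+^\dagger\Pi_\lambda u_+\rangle, \tag{S10}$$

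where $2\partial_\lambda=\partial_\xi-i\partial_\eta$.

To prove them, choose $\Phi_\pm$ to solve both Lax equations and to be locally holomorphic in $\lambda$. Then $\partial_t\ln|\Phi_\pm|=u_\pm^\dagger V_hu_\pm$. The first identity follows because $\|\Pi\|=|\Phi_+||\Phi_-|/|\det(\Phi_+,\Phi_-)|$ and the determinant is constant.

For the second, write $\partial_\lambda\Phi_+=\alpha\Phi_++\beta\Phi_-$. Differentiating the time equation in $\lambda$ gives $\alpha_t=\operatorname{tr}\Pi V_\lambda$. Differentiating $\Pi\Phi_+=\Phi_+$ gives $\Pi_\lambda\Phi_+=\beta\Phi_-$. Hence

$$2\partial_\lambda\ln|\Phi_+|=\alpha+u_+^\dagger\Pi_\lambda u_+.$$

Differentiating in $t$ and averaging gives the result.

The two averages differentiated in Eq. (S10) are functionals of $\psi$ at a single time. Away from $\Delta^2=4$, they are averages of smooth functions of the monodromy matrix based at $x$ and of its $\lambda$-derivative. These matrices, and their derivatives in $\lambda$ and under scaling of $\psi$, are bounded in terms of $L$, $|\lambda|$ and $M$.

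Along Eq. (1), therefore, the two averages stay bounded, and Eq. (S10) holds with an error $O(\epsilon)$, locally uniformly away from $\Delta^2=4$. The same is true when the identities are evaluated at the moving point $b\lambda$.

The undamped flow conserves $w$, and a variation of $U$ changes $w$ by $\langle\operatorname{tr}\Pi\,\delta U\rangle$. Along Eq. (1), Eq. (S8) thus gives

$$w_t=-\epsilon\langle\operatorname{tr}\Pi Q\rangle=-\tfrac\epsilon2\Omega+2\epsilon\lambda w_\lambda.$$

Since $db/dt=-2\epsilon b$, this is equivalent to

$$\frac d{db}\,w(b\lambda,t)=\frac{\Omega(b\lambda,t)}{4b}. \tag{S11}$$

**Proof of the lemma**

The undamped flow conserves $\Delta$, so $\Delta_t=O(\epsilon)$ locally in $\lambda$. The functions $\Delta(b\lambda,t)$ are thus locally Lipschitz in $(\lambda,b)$, uniformly in $\epsilon$. Along a subsequence they converge locally uniformly, and so does $\gamma$. The limit $\gamma$ lies in $\mathcal C(b,m_L)$ and is unbounded, so the limit $\Delta$ is nonconstant in $\lambda$.

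Let $\kappa$ be whichever of $\kappa_\pm$ belongs to the growing solution. Let $\chi$ be a weak limit of $\kappa(b\lambda)/(4b^2)$. Equation (S9) gives Eq. (S5).

Near a point where the limit has $\Delta^2\ne4$, choose a branch $w$, now regarded as a function of the rescaled variables. Let $\chi_\pm$ be weak limits of $\kappa_\pm(b\lambda)/(4b^2)$. The time derivatives in Eq. (S10) tend to zero as distributions, because $d/dt=-2\epsilon b\,d/db$. Equations (S10) and (S11) give

$$\chi_-=-\chi_+,\qquad \partial_bw=2\partial_\lambda\chi_+.$$

Thus $\chi_+$ is harmonic in $\lambda$, and $(\gamma,\chi)=\operatorname{sgn}(\operatorname{Re}w)\,(\operatorname{Re}w,\chi_+)$. Taking real parts gives Eq. (S6).

The sign cancels in the products $\chi\gamma$ and $\chi\nabla\gamma$. Green's formula for the harmonic functions $\operatorname{Re}w$ and $\chi_+$ therefore gives Eq. (S7) when $\Psi$ is supported away from the isolated zeros of $\Delta^2-4$.

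At distance $r$ from such a zero, $\gamma=O(r^{1/2})$ and $\nabla\gamma=O(r^{-1/2})$. Cutting $\Psi$ off at radius $r$ changes the integral by $O(r^{1/2})$. Hence Eq. (S7) holds for all $\Psi$. ∎

Equation (S6) can fail on the spectrum, where $\chi$ may jump. It does fail for the exact plane wave. We now show that this defect disappears for an uncondensed gas on a large ring.

## IV. The limit of a large ring

We prove Theorem 2. Take any sequence $L\to\infty$, and for each $L$ any pair $(\gamma_L,\chi_L)$ given by the lemma, with measure $f_L$. By hypothesis, $m_L\to m=\int\eta f_0$.

**Compactness**

Multiply Eq. (S6) by $2(\gamma_L-s)_+$ and let $s\downarrow0$. On all of $\mathbb H$ we obtain

$$\partial_b\gamma_L^2=2\partial_\xi(\gamma_L\chi_L)-2\chi_L\partial_\xi\gamma_L.$$

By Eqs. (S2) and (S5), $\gamma_L^2$ is Lipschitz in $b$ as a distribution, uniformly in $L$. Section I and the Arzelà–Ascoli theorem give a subsequence with

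$$\gamma_L\to\gamma=b\eta-Gf\quad\text{in }L^1_{\rm loc},\text{ uniformly in }b.$$

We may also assume that $\chi_L\to\chi$ weakly. Equations (S5) and (S7) pass to the limit, since the gradients of $\gamma_L$ converge in $L^1_{\rm loc}$ and obey Eq. (S2).

Let $f^*(b)$ be the solution of Eq. (5) in the rescaled plane. It suffices to prove that $f=f^*$ on $B$. Since the sequences were arbitrary, this gives Eq. (6) for compactly supported $\varphi$. Convergence of the total mass then gives it for bounded $\varphi$.

The set of $b$ where $f=f^*$ is closed and contains $1$. We show that it is open in $B$. Suppose that it contains $b_1$, and let $I=B\cap[b_1-h,b_1+h]$. Define

$$W_L(\eta,b)=\int(b\eta-\gamma_L)\,d\xi=2\pi\int\min(\eta,\eta')\,f_L(d\mu).$$

Let $W_0$ be the same function for $f_0$, or equivalently for any $f^*(b)$. These functions are concave and nondecreasing in $\eta$. Put

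$$\omega=\limsup_{L\to\infty}\ \sup_{b\in I,\ \eta>0}|W_L-W_0|.$$

As $L\to\infty$ and $b\to b_1$, we have $f_L(b)\to f^*(b_1)$ vaguely, and $\int\eta f_L\le m_L\to m$. So this convergence holds in mass. In particular, $\omega\to0$ as $h\to0$.

**The set where the Lyapunov exponent is small**

By Eq. (S4), there is $c>0$ with $\gamma(\cdot,b_1)\ge4c\eta$. Define

$$E_a=\{\lambda:\ \eta\ge a,\ \gamma_L(\lambda,b)<c\eta\}.$$

We claim that there are $a_0,h_0>0$ and $C$ with the following property. If $a\le a_0$, $h\le h_0$ and $\omega<a^{5/2}$, then for large $L$ and all $b\in I$ the area of $E_a$ satisfies

$$|E_a|\le Ca^{12}. \tag{S12}$$

For $y\ge s$, the second difference of $W_L$ gives

$$\int(s-|y-\eta'|)_+\,f_L=\frac{2W_L(y)-W_L(y-s)-W_L(y+s)}{2\pi}\le Cys^2+a^{5/2},$$

where we used $\tilde f_0\le C\eta$. Apply this with $(y,s)$ replaced by $(\eta,2s)$ if $\eta\ge2s$, and by $(3s,3s)$ otherwise. In both cases,

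$$\frac1{\max(\eta,s)^2}\int_{|\eta'-\eta|<s}\eta'f_L\le C\left(s+\frac{a^{5/2}}{s^2}\right). \tag{S13}$$

Next, write

$$\frac{g(\lambda,\mu)}\eta=\int_{|\lambda-\mu|}^\infty\frac{4\eta'\,ds}{s\,(s^2+4\eta\eta')}.$$

In this range, $s^2+4\eta\eta'\ge\max(\eta,s)^2$. Fix a small $r\ge a_0$, and split $Gf_L/\eta$ into three parts according to $s$.

*The part $s>r$.* Its kernel is $\eta'$ times a bounded function that is locally equicontinuous in $\mu$, uniformly in $\lambda$. By convergence in mass, this part is at most

$$Gf^*(b_1)/\eta+o(1)\le b_1-4c+o(1),$$

uniformly in $\lambda$, as $L\to\infty$ and $h\to0$.

*The part $a<s<r$.* By Eq. (S13), it is at most $C(r+a^{1/2})$.

*The part $s<a$.* For $\eta\ge a$, it is at most

$$P(\lambda)=\frac4{\eta^2}\int\ln_+\!\frac a{|\lambda-\mu|}\ \eta'f_L(d\mu).$$

Hölder's inequality, Eq. (S13) with $s=a$, and Fubini's theorem give

$$\int_{\eta\ge a}P^k\le(Ca^{1/2})^{k-1}\,\frac{4m_L}{a^2}\int_{\mathbb C}\ln_+^k\frac a{|\lambda|}\,d\xi\,d\eta\le C_k\,a^{(k-1)/2}.$$

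Choose $r$, then $a_0$ and $h_0$, small enough that $\gamma_L/\eta\ge2c-P$ for $\eta\ge a$ and large $L$. Then $E_a\subset\{P>c\}$. Chebyshev's inequality with $k=25$ proves Eq. (S12).

**Conservation of the rescaled amplitudes**

Choose a smooth function $\theta$ that is constant near $0$, has $0\le\theta'\le1$, and satisfies $\theta(s)=s$ for $s\ge c$. Put $\Theta=\eta\,\theta(\gamma_L/\eta)$. Below, $\theta'$ and $\theta''$ are evaluated at $\gamma_L/\eta$, and $\chi_1=\chi_L-\xi\gamma_L/b$.

Since $\theta'$ vanishes near the spectrum, Eq. (S6) gives $\partial_b\Theta=\theta'\partial_\xi\chi_L$ on all of $\mathbb H$. The product rule turns this into

$$\partial_b(\Theta-b\eta)=\partial_\xi\Big[\theta'\chi_1+\frac\xi b(\Theta-b\eta)\Big]+e, \tag{S14}$$

$$e=\frac{\gamma_L\theta'-\Theta}b-\theta''\,\frac{\chi_1}\eta\,\partial_\xi\gamma_L.$$

Fix $R$ such that $f_0$ is carried by $\eta<R-1$. In the strip $a<\eta<R$, both $e$ and $\Theta-\gamma_L$ vanish outside $E_a$. By Eqs. (S2), (S5) and (S12), their $L^1$ norms there are at most

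$$C\big(|E_a|+|E_a|^{1/2}\big)\le Ca^6.$$

Integrate Eq. (S14) in $\xi$ against a smooth cutoff of width $\ell$, and let $\ell\to\infty$. The bracket contributes nothing. Indeed, $\chi_1$ is square integrable in $\xi$ by Eq. (S5), so its contribution is $O(\ell^{-1/2})$. The other contribution is bounded by a tail integral of $|\Theta-b\eta|\le Gf_L$.

Since $W_L(\cdot,b_1)\to W_0$ uniformly, we obtain for large $L$ and all $b\in I$

$$\int_a^R|W_L-W_0|\,d\eta\le Ca^6.$$

We convert this into a uniform bound on three ranges of $\eta$.

- On $[2a,R-1]$, we average over adjacent intervals of length $a^3$. Since $W_L$ is monotone and $W_0$ is Lipschitz, this gives $|W_L-W_0|\le Ca^3$.
- For $\eta\ge R-1$, we have $W_0=2\pi m$ and $W_L(R-1)\le W_L\le2\pi m_L$. The same bound follows for large $L$.
- On $[0,2a]$, concavity places $W_L$ above its chord over $[0,2a]$ and below the extension of its chord over $[2a,4a]$. Since $W_0=2\pi|f_0|\eta+O(\eta^3)$, the bound holds again.

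Thus $\omega<a^{5/2}$ implies $\omega\le Ca^3$, with $C$ independent of $a$ and $h$. For small $h$ we may let $a\downarrow\omega^{2/5}$, which gives

$$\omega\le C\omega^{6/5}.$$

Since $\omega\to0$ as $h\to0$, it follows that $\omega=0$ for some $h>0$. Fix this $h$.

Equation (S12) now holds for every small $a$. The sets $E_a$ grow as $a$ decreases, so $|E_a|\to0$ as $L\to\infty$ for each fixed $a$, uniformly on $I$. Passing to the limit in Eq. (S14) gives

$$\partial_b(\gamma-b\eta)=\partial_\xi(\chi-\xi\eta)\quad\text{on all of }\mathbb H\times I.$$

Convolve with $\frac12\operatorname{sgn}$. The boundary terms vanish as above, and we find

$$\partial_bZ=\chi,\qquad \partial_\xi Z=\gamma. \tag{S15}$$

**Conservation of the counting function**

Since $\omega=0$, the marginals of $f_L$ converge to $\tilde f_0$. Hence $\tilde f\le\tilde f_0\le C$, and $\nabla^2Z=\pi\operatorname{sgn}*f$ is bounded. By elliptic regularity, $Z$ is bounded in $W^{2,q}_{\rm loc}$ for every $q<\infty$, uniformly on $I$. Equation (S7) extends by density to compactly supported $\Psi\in W^{2,2}$.

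Let $\phi(Z,\eta)$ be smooth with compact support in $\eta>0$. As a function of $\lambda$ it also has compact support, because $|Z-b\xi\eta|\le\pi m$. Denote mollification in $\lambda$ at scale $\tau$ by a superscript, and put $\Psi^\tau=\phi_Z(Z^\tau,\eta)$. Equation (S15) and integration by parts give

$$\begin{aligned}\frac d{db}\int\phi(Z^\tau,\eta)\,\nabla^2\gamma^\tau&=\int\Psi^\tau\big(\chi^\tau\nabla^2\gamma^\tau-\gamma^\tau\nabla^2\chi^\tau\big)\\&=-\int\chi^\tau\big(\gamma^\tau\nabla^2\Psi^\tau+2\nabla\gamma^\tau\cdot\nabla\Psi^\tau\big).\end{aligned}$$

As $\tau\to0$, $\Psi^\tau\to\phi_Z(Z,\eta)$ in $W^{2,2}$. The last integral is uniformly bounded, and by Eq. (S7) it tends to zero for almost every $b$. Therefore $\int\phi(Z,\eta)f$ is constant on $I$.

The image of $f$ under $(Z,\eta)$ is thus $\nu[f_0]$ throughout $I$. In particular $f$ is finite, and by Eq. (S3) it is carried by a bounded set. After undoing the rescaling, Theorem 1 gives $f=f^*$ on $I$. This proves openness and completes the proof of Theorem 2. ∎

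## V. Weakly modulated plane waves

The plane wave $Ae^{-2ikx}$ has Lyapunov exponent

$$\gamma_{k,A}=\left|\operatorname{Im}\sqrt{(\lambda-k)^2+A^2}\right|.$$

Its DOS lies on the segment $[k,k+iA]$, with density $\eta/(\pi\sqrt{A^2-\eta^2})$. For $0<\delta<1/2$, let $f^\delta$ be the average of these measures over $|k|\le\delta$ and $|A-1|\le\delta$.

The measure $f^\delta$ has a density bounded by $C_\delta\eta$. The product of the real and imaginary parts of the square root is $(\xi-k)\eta$. On bounded sets, $\gamma_{k,A}$ is therefore at least a constant times $|\xi-k|\eta$, and its average is at least $c_\delta\eta$. Hence $f^\delta$ is uncondensed. As $\delta\to0$, it converges weakly to the Weyl distribution within a fixed bounded set.

It remains to realize $f^\delta$ by initial data. Divide the ring into $n$ equal cells, and put $\psi_0=A_je^{-2ik_jx}$ in cell $j$. Keep $n$ fixed at first.

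The complement of the $n$ segments in $\mathbb H$ is connected. On it, let $w_j=-i\sqrt{(\lambda-k_j)^2+A_j^2}$, with $\operatorname{Re}w_j>0$. Up to diagonal unitary factors, the transfer matrix of cell $j$ is

$$e^{Lw_j/n}\,\Pi_j+e^{-Lw_j/n}(1-\Pi_j).$$

The projector $\Pi_j$ is holomorphic, does not depend on $L$, and tends to $\operatorname{diag}(1,0)$ as $\lambda\to i\infty$. Consequently

$$\Delta=c_L(\lambda)\exp\Big(\frac Ln\sum_jw_j\Big),$$

where the $c_L$ are holomorphic and locally uniformly bounded. At one fixed point high on the imaginary axis, $|c_L|\ge1/2$ for large $L$. By subharmonicity, $\ln|c_L|$ is then bounded in $L^1_{\rm loc}$.

Since $\gamma=L^{-1}\ln_+|\Delta|+O(1/L)$, we obtain $\gamma\to n^{-1}\sum_j\gamma_{k_j,A_j}$ in $L^1_{\rm loc}$. The mean power is exactly $n^{-1}\sum_jA_j^2$, so the DOS converges in mass.

Now let $n\to\infty$ sufficiently slowly with $L$, with the pairs $(k_j,A_j)$ equidistributed. At fixed $L$, both $\gamma$ and $M$ depend continuously on $\psi_0\in L^2$, so the jumps can be smoothed without changing the limit. The resulting smooth data satisfy $f[\psi_0^L]\to f^\delta$ in mass, as Theorem 3 requires. ∎
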